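\documentclass[11pt]{article}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{mathrsfs}
\usepackage[left=1.1in,right=1.1in,top=1in,bottom=1.2in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\setlist[enumerate,1]{label=(\roman*),font=\itshape}
\setlist{itemsep=0pt,topsep=2pt}

\newcommand{\N}{\mathbb{N}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\CZ}{\mathcal{Z}}
\newcommand{\SU}{\mathscr{U}}
\newcommand{\ED}{\mathcal{ED}_{\mathrm{fin}}}
\newcommand{\cat}{{}^{\frown}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{example}[theorem]{Example}
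\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Largeness of monochromatic infinite subgraphs:\\ there is no tall analytic Ramsey ideal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In 1930, Ramsey proved that every finite coloring of $K_\N$ contains an infinite monochromatic clique. This clique can be forced to be arbitrarily sparse, so the quantitative theory begun by Erd\H{o}s and Galvin looks for other subgraphs. Corsten, DeBiasio and McKenney extended that theory from density to arbitrary ideals of small sets, and determined the graphs which have a large monochromatic copy for every ideal.

In 2011, Hru\v{s}\'ak asked whether Ramsey's theorem itself survives for some definable notion of largeness: Is there a tall Borel, or analytic, ideal such that every $2$-coloring of the pairs of a large set contains a large monochromatic clique?

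We prove that there is not, and that one of two classical colorings is always a counterexample. The main step is a trichotomy describing the obstructions to extending an analytic ideal to an $F_\sigma$ ideal. It follows that the random graph ideal is locally Kat\v{e}tov-minimal among tall analytic ideals. We also characterize the graphs which can take the place of the clique, solve a problem of Corsten, DeBiasio and McKenney on sublinear growth rates, and show that no tall analytic ideal improves on the $2^{k-1}$ colors in the Erd\H{o}s--Galvin theorem for $k$-sets.
\end{abstract}

\section{Introduction}\label{sec:intro}

Ramsey's theorem \cite{Ramsey} guarantees an infinite monochromatic clique in every finite coloring\footnote{Colorings of graphs are edge colorings. All infinite graphs are countable, and copies need not be induced.} of $K_\N$, but gives no control over how large a subset of $\N$ this clique is. Indeed, split $\N$ into rapidly growing finite intervals, and color an edge red if it lies inside an interval and blue otherwise. An infinite monochromatic clique then has at most one vertex in each interval.

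Erd\H{o}s and Galvin found two ways to recover a quantitative statement. One can allow the clique to use a bounded number of colors \cite{EG1}, or one can replace it by a sparser graph \cite{EG2}. The second approach led to the theorem of Corsten, DeBiasio, Lamaison and Lang \cite{CDLL} that the best upper density one can guarantee for a monochromatic path in a $2$-coloring is $(12+\sqrt8)/17$, and to the study of general graphs by Lamaison \cite{Lam} and by Corsten, DeBiasio and McKenney \cite{CDM}. This paper concerns a third approach, which is to keep the monochromatic clique and change the meaning of ``large''.

An \emph{ideal} on an infinite set $X$ is a family $\I$ of subsets of $X$ which is closed under subsets and finite unions, contains the finite sets, and does not contain $X$. Unless stated otherwise, $X=\N$. The subsets of $X$ outside $\I$ are called \emph{positive}, and they form the \emph{coideal} $\I^+$. Following \cite{CDM}, an infinite graph $G$ is \emph{$\I^+$-Ramsey} if each finite coloring of $K_\N$ has a monochromatic copy of $G$ with positive vertex set. We call $G$ \emph{hereditarily $\I^+$-Ramsey} if the same holds for colorings of the complete graph $K_X$, for every $X\in\I^+$. This is the form in which a Ramsey theorem can be applied repeatedly.

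We identify the power set of $\N$ with the Cantor space, so that an ideal may be $F_\sigma$, Borel, or \emph{analytic} (a continuous image of $\N^\N$). Every Borel ideal is analytic. The sets of density zero, the sets $A$ with $\sum_{n\in A}1/n<\infty$, and the nowhere dense sets of rationals all form Borel ideals.

\subsection{Complete graphs}

An ideal $\I$ is \emph{Ramsey}, written $\I^+\to(\I^+)^2_2$, if for all $X\in\I^+$ every $2$-coloring of $K_X$ contains a positive monochromatic clique. By induction on the number of colors, this is equivalent to $K_\N$ being hereditarily $\I^+$-Ramsey.

Some ideals are Ramsey for a trivial reason. Call $\I$ \emph{nowhere tall} if every positive set has an infinite subset all of whose infinite subsets are positive. For such ideals the Ramsey property is just Ramsey's theorem. At the other extreme, $\I$ is \emph{tall} if every infinite set has an infinite subset in $\I$. An ideal which is not nowhere tall is tall on some positive set, so a real strengthening of Ramsey's theorem requires a tall ideal. The complement of a selective ultrafilter is a tall Ramsey ideal, but it is not analytic.

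\begin{problem}[Hru\v{s}\'ak \cite{H1}; see also \cite{H2,HMTU}]\label{prob:main}
Is there a tall Borel, or analytic, Ramsey ideal?
\end{problem}

By theorems of Mathias \cite{Mathias} and Farah \cite{Farah}, the coideal of such an example could not be selective, or even semiselective. Hru\v{s}\'ak, Meza-Alc\'antara, Th\"ummel and Uzc\'ategui \cite{HMTU} excluded $F_\sigma$ ideals and, more generally, Borel ideals whose quotient algebra is a proper forcing. They also gave two near misses: a tall \emph{coanalytic} Ramsey ideal, and a tall $F_\sigma$ ideal for which every $2$-coloring of $K_\N$ itself contains a positive monochromatic clique.

Our main result answers Problem \ref{prob:main} by showing that one of the following two obstructions is always present. The first comes from the interval coloring above, and the second from Sierpi\'nski's coloring, which compares two linear orders.

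\begin{definition}\label{def:types}
Let $\I$ be an ideal and let $X\in\I^+$.
\begin{enumerate}
\item $X$ is of \emph{block type} if it is the union of finite sets $B_1<B_2<\cdots$ such that every subset of $X$ with at most one element in each $B_n$ belongs to $\I$.
\item $X$ is of \emph{convergence type} if there is an injection $h:X\to[0,1]$ such that every infinite $Z\subseteq X$ for which the sequence $(h(z))_{z\in Z}$ converges belongs to $\I$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{thm:main}
Every tall analytic ideal has a positive set of block type or of convergence type. Consequently, there is no tall analytic Ramsey ideal.
\end{theorem}

The two examples from \cite{HMTU} show that ``analytic'' cannot be replaced by ``coanalytic'', and that it is necessary to pass to a positive set.

Theorem \ref{thm:main} also answers a question about the \emph{Kat\v{e}tov order}. Here $\J\leq_K\I$ means that there is a map from the ground set of $\I$ to that of $\J$ under which preimages of members of $\J$ belong to $\I$. Greb\'ik and Hru\v{s}\'ak \cite{GH} proved that no tall Borel ideal lies below all others. Hru\v{s}\'ak \cite{H1} asked whether there is a \emph{locally minimal} one, which lies below some restriction of every other. The natural candidate is the \emph{random graph ideal} $\mathcal R$, the tall $F_\sigma$ ideal generated by the cliques and independent sets of the Rado graph.

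\begin{corollary}\label{cor:rado}
For every tall analytic ideal $\I$ there is $X\in\I^+$ such that $\mathcal R\leq_K\I|X$.
\end{corollary}

\subsection{Extensions to \texorpdfstring{$F_\sigma$}{F-sigma} ideals}

If $\I$ is contained in an $F_\sigma$ ideal, then every bounded sequence of reals converges along a positive set, so $\N$ is not of convergence type. Filip\'ow, Mro\.zek, Rec\l aw and Szuca \cite{FMRS} proved this, together with the converse for analytic P-ideals. Hru\v{s}\'ak asked whether the converse holds for all Borel ideals, and Kwela \cite{Kwela} gave a counterexample. The main step towards Theorem \ref{thm:main} is to identify a configuration which every counterexample must contain.

Say that $X\in\I^+$ is of \emph{product type} if it is the union of sets $A_1,A_2,\ldots\in\I$ such that every subset of $X$ having finite intersection with each $A_n$ belongs to $\I$.

\begin{theorem}\label{thm:tri}
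For every analytic ideal $\I$, at least one of the following holds.
\begin{enumerate}
\item $\I$ is contained in an $F_\sigma$ ideal.
\item $\N$ is of convergence type.
\item Some positive set is of product type.
\end{enumerate}
In particular, $\I$ is contained in an $F_\sigma$ ideal or has a positive set of convergence type.
\end{theorem}

Thus the converse does hold, even for analytic ideals, once restrictions to positive sets are taken into account.

\subsection{General graphs}

Corsten, DeBiasio and McKenney \cite[Theorem 9.4]{CDM} proved that $G$ is $\I^+$-Ramsey for \emph{every} ideal if and only if $G$ is finitely ruled, meaning that one can delete finitely many vertices and be left with no finite dominating set. We settle the opposite end of the range. Let $\alpha(G)$ be the supremum of the sizes of the finite independent sets of $G$.

\begin{theorem}\label{thm:graphs}
An infinite graph $G$ is hereditarily $\I^+$-Ramsey for some tall analytic ideal $\I$ if and only if $\alpha(G)=\infty$. Moreover, if $\alpha(G)<\infty$ and $\I$ is analytic, then $G$ is hereditarily $\I^+$-Ramsey if and only if $\I$ is nowhere tall.
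\end{theorem}

We can also say which analytic ideals work for all graphs with $\alpha(G)=\infty$. It is enough to test the complete bipartite graph.

\begin{theorem}\label{thm:bip}
The following are equivalent for an analytic ideal $\I$.
\begin{enumerate}
\item $\I$ is the intersection of a family of $F_\sigma$ ideals.
\item Every graph $G$ with $\alpha(G)=\infty$ is hereditarily $\I^+$-Ramsey.
\item $K_{\N,\N}$ is hereditarily $\I^+$-Ramsey.
\item No positive set is of convergence type.
\end{enumerate}
\end{theorem}

For $f:\N\to\N$, let $\CZ_f$ consist of the sets $A$ with $|A\cap[n]|/f(n)\to0$. It was shown in \cite{CDM} that compatibility graphs of locally finite perfect trees are $\CZ_f^+$-Ramsey whenever $f(n)/n\to0$, and \cite[Problem 10.5]{CDM} asks for all graphs with this property. The elementary parts of our argument give the answer.

\begin{proposition}\label{prop:Zf}
An infinite graph $G$ is $\CZ_f^+$-Ramsey for all $f:\N\to\N$ with $f(n)/n\to0$ if and only if $\alpha(G)=\infty$.
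\end{proposition}

\subsection{Hypergraphs}

Erd\H{o}s and Galvin \cite{EG1} proved that for $k\geq2$ and every finite coloring of the $k$-subsets of $\N$, there is a set $A$ on which at most $2^{k-1}$ colors appear and for which $|A\cap[n]|\geq c\log_{k-1}n$ infinitely often. Here $\log_{k-1}$ is the iterated logarithm, and $c>0$ depends on $k$ and the number of colors. With fewer than $2^{k-1}$ colors, no growth rate can be guaranteed. We show that this threshold applies to every analytic notion of largeness.

Let $t_k(\I)\in\N\cup\{\infty\}$ be the least $t$ such that every finite coloring of the $k$-subsets of a positive set uses at most $t$ colors on some positive subset.

\begin{theorem}\label{thm:degrees}
For all $k\in\N$, the minimum of $t_k(\I)$ over all tall analytic ideals $\I$ is $2^{k-1}$. If an analytic ideal $\I$ is not an intersection of $F_\sigma$ ideals, then $t_k(\I)\geq k!$.
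\end{theorem}

\subsection{Overview}

In Section \ref{sec:examples} we analyze the two colorings behind Definition \ref{def:types}. In Section \ref{sec:ultra} we show that if an analytic ideal has no $F_\sigma$ extension, then every ultrafilter contains a countable witness to this.

The difficulty is that the witness depends on the ultrafilter. We overcome it in Section \ref{sec:game}, where we prove Theorem \ref{thm:tri} using a cut-and-choose game. A winning strategy for the cutting player shows that $\N$ is of convergence type. A winning strategy for the choosing player singles out an ultrafilter, and hence a witness, at every position. We arrange countably many of these witnesses in a tree, cut the tree down to a well-founded one which still carries a positive set, and find a set of product type at one of its nodes.

In Section \ref{sec:tall} we deduce Theorem \ref{thm:main} and Corollary \ref{cor:rado}. Section \ref{sec:graphs} contains the results on graphs and hypergraphs, and Section \ref{sec:end} lists some open problems. We work in ZFC. Besides Ramsey's theorem and basic facts about ultrafilters, the proofs use only the determinacy of closed games and Theorem \ref{thm:louveau} below.

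\subsection{Notation}

We write $\N=\{1,2,\dots\}$ and $[n]=\{1,\dots,n\}$. For $A,B\subseteq\N$, we write $A<B$ if every element of $A$ is smaller than every element of $B$, and $A\subseteq^*B$ if $A\setminus B$ is finite. A \emph{pseudo-intersection} of a family of sets is a set $Z$ with $Z\subseteq^*S$ for every $S$ in the family. In a colored graph, $N_i(v)$ is the neighborhood of $v$ in color $i$.

For $X\in\I^+$, the \emph{restriction} $\I|X$ is the ideal $\{A\in\I:A\subseteq X\}$ on $X$. It is analytic if $\I$ is. Results about ideals on $\N$ apply to it through the increasing enumeration of $X$.

The set of finite sequences of positive integers is $\N^{<\N}$. We write $s\preceq t$ if $s$ is an initial segment of $t$, and $s\cat n$ for $s$ with $n$ appended. For $w\in\N^\N$, its initial segment of length $k$ is $w|k$. The sets $\langle s\rangle=\{w\in\N^\N:s\preceq w\}$ form a base for the topology of $\N^\N$. A map $g$ from $\N^\N$ to the power set of $\N$ is continuous exactly when, for all $w$ and $x$, whether $x\in g(w)$ is determined by some initial segment of $w$.

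\section{Examples}\label{sec:examples}

\subsection{Block colorings}

Let $X$ be the union of finite sets $B_1<B_2<\cdots$, called \emph{blocks}. The \emph{block coloring} of $K_X$ colors an edge red if it lies inside a block and blue otherwise. The \emph{shape} of a finite subset of $X$ is the sequence of sizes of its nonempty intersections with the blocks, in order. There are $2^{k-1}$ possible shapes for a $k$-set, one for each sequence of positive integers with sum $k$.

\begin{example}\label{ex:block}
Suppose the blocks $B_1<B_2<\cdots$ witness that $X$ is of block type. Then every positive $Z\subseteq X$ contains sets of every shape. In particular, $Z$ contains arbitrarily large finite cliques of both colors in the block coloring.
\end{example}

\begin{proof}
If $|Z\cap B_n|\leq m$ for all $n$, then $Z$ is a union of $m$ sets with at most one element in each block, so $Z\in\I$. Hence for every $k$ there are infinitely many $n$ with $|Z\cap B_n|\geq k$, and every shape occurs. The shapes $(k)$ and $(1,\dots,1)$ give red and blue cliques.
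\end{proof}

\subsection{Sierpi\'nski colorings}

Given an injection $h:X\to[0,1]$, the \emph{Sierpi\'nski coloring} of $K_X$ colors an edge $xy$ with $x<y$ red if $h(x)<h(y)$ and blue otherwise. The \emph{pattern} of $\{x_1<\dots<x_k\}\subseteq X$ is the permutation $\pi$ of $[k]$ for which $\pi(i)<\pi(j)$ exactly when $h(x_i)<h(x_j)$.

\begin{example}\label{ex:conv}
Suppose $h$ witnesses that $X$ is of convergence type, and let $Z\subseteq X$ be positive.
\begin{enumerate}
\item $Z$ contains sets of every pattern. In particular, $Z$ contains arbitrarily large finite cliques of both colors in the Sierpi\'nski coloring.
\item $Z$ is not the vertex set of a monochromatic copy of $K_{\N,\N}$ in this coloring.
\end{enumerate}
\end{example}

\begin{proof}
(i) Suppose $(h(z))_{z\in Z}$ has only finitely many accumulation points, and assign each $z\in Z$ to one which is nearest to $h(z)$. This splits $Z$ into finitely many classes, and $h$ converges along each infinite class. So $Z\in\I$, a contradiction.

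Hence for every $k$ there are disjoint intervals $J_1,\dots,J_k\subseteq[0,1]$, listed from left to right, each containing $h(z)$ for infinitely many $z\in Z$. Given $\pi$, choose $x_1<\dots<x_k$ in $Z$ successively so that $h(x_i)\in J_{\pi(i)}$.

(ii) Suppose $Z=A\cup B$, where $A$ and $B$ are the parts of a red $K_{\N,\N}$. Each $a\in A$ satisfies $h(a)<h(b)$ for all $b\in B$ with $b>a$, and the same holds with $A$ and $B$ exchanged. Therefore
\[
\sup_{a\in A}h(a)\leq\liminf_{b\in B}h(b)\leq\sup_{b\in B}h(b)\leq\liminf_{a\in A}h(a)\leq\sup_{a\in A}h(a).
\]
All these numbers are equal, so $h$ converges along $Z$ and $Z\in\I$, a contradiction. For a blue copy, replace $h$ by $1-h$.
\end{proof}

We will recognize sets of convergence type by the following standard criterion. Given a family $\CC$ of subsets of $\N$, an infinite set $Z$ is \emph{$\CC$-cohesive} if for every $C\in\CC$, either $Z\subseteq^*C$ or $Z\cap C$ is finite.

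\begin{fact}\label{fact:cohesive}
Let $X\in\I^+$. If there is a countable family $\CC$ such that every $\CC$-cohesive subset of $X$ belongs to $\I$, then $X$ is of convergence type. In particular, every set of product type is of convergence type.
\end{fact}

\begin{proof}
Enumerate $\CC$ together with all singletons as $C_1,C_2,\dots$, and let $h(x)=\sum_{n:\,x\in C_n}2\cdot3^{-n}$. This is an injection into the middle-thirds Cantor set. If $h$ converges along $Z$, then each ternary digit is eventually constant along $Z$, so $Z$ is $\CC$-cohesive.

If $A_1,A_2,\dots$ witness that $X$ is of product type, take $\CC=\{A_n:n\in\N\}$. A $\CC$-cohesive set $Z\subseteq X$ either satisfies $Z\subseteq^*A_n$ for some $n$ or has finite intersection with every $A_n$. In both cases $Z\in\I$.
\end{proof}

\section{Ultrafilters and \texorpdfstring{$F_\sigma$}{F-sigma} ideals}\label{sec:ultra}

All ultrafilters are on $\N$, and they may be principal unless we say otherwise. We begin with two standard facts.

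\begin{fact}\label{fact:ultra}
Let $\D$ be a family of subsets of $\N$ which is closed under supersets and contains a part of every finite partition of $\N$. Then there is an ultrafilter $\SU\subseteq\D$. In particular, for every ideal $\J$ and $X\in\J^+$, there is a nonprincipal ultrafilter $\SU$ with $X\in\SU\subseteq\J^+$.
\end{fact}

\begin{proof}
Finitely many sets outside $\D$ cannot cover $\N$, since such a cover could be shrunk to a partition with no part in $\D$. So the complements of the sets outside $\D$ have the finite intersection property. Any ultrafilter containing all of these complements is included in $\D$. For the second statement, take $\D=\{A:A\cap X\in\J^+\}$.
\end{proof}

\begin{fact}\label{fact:Fsigma}
For every $F_\sigma$ ideal $\J$ there are families $\mathcal F_1,\mathcal F_2,\dots$ of finite sets such that a set belongs to $\J^+$ if and only if it includes a member of each $\mathcal F_n$. Consequently, every decreasing sequence in $\J^+$ has a pseudo-intersection in $\J^+$.
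\end{fact}

\begin{proof}
Write $\J=\bigcup_n\K_n$ with each $\K_n$ compact. We may assume that $\K_n$ is closed under subsets, since $\{A\cap B:A\in\K_n,\ B\subseteq\N\}$ is again compact. A set lies outside $\K_n$ if and only if one of its finite subsets does, so we let $\mathcal F_n$ be the family of finite sets outside $\K_n$. Given $S_1\supseteq S_2\supseteq\cdots$ in $\J^+$, choose $F_n\in\mathcal F_n$ with $F_n\subseteq S_n$ and take $\bigcup_nF_n$.
\end{proof}

The next lemma is the interleaving argument familiar from filter games (see \cite{LL}). We will use it twice, so we state it abstractly. A \emph{system} consists of a set $W$ of \emph{states}, an initial state $p_*\in W$, a set $S_p\subseteq\N$ for each $p\in W$, and a state $e(p,a)\in W$ for each $p\in W$ and each finite, possibly empty, $a\subseteq S_p$. A \emph{run} is a sequence $p_0,a_0,p_1,a_1,\dots$ in which $p_0=p_*$, each $a_k$ is a finite subset of $S_{p_k}$, and $p_{k+1}=e(p_k,a_k)$. Its \emph{outcome} is $\bigcup_ka_k$.

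\begin{lemma}\label{lem:interleave}
If the outcome of every run of a system belongs to the ideal $\I$, then so does every pseudo-intersection $Z$ of $\{S_p:p\in W\}$.
\end{lemma}

\begin{proof}
Let $q_0=q_1=p_*$. Choose integers $m_0<m_1<\cdots$ and states $q_2,q_3,\dots$, in the order $m_0,m_1,q_2,m_2,q_3,m_3,\dots$, so that for all $k\geq0$,
\[
Z\cap[m_k,\infty)\subseteq S_{q_k}\qquad\text{and}\qquad q_{k+2}=e\bigl(q_k,\,Z\cap[m_k,m_{k+1})\bigr).
\]
The even indices give one run and the odd indices give another. The union of their outcomes is $Z\cap[m_0,\infty)$, so $Z\in\I$.
\end{proof}

Call a decreasing sequence $S_1\supseteq S_2\supseteq\cdots$ \emph{$\I$-null} if all of its pseudo-intersections belong to $\I$. These sequences are the witnesses mentioned in the overview. The following lemma is closely related to results of Laflamme and Leary \cite{LL} on filter games. We prove it directly by the usual kernel argument for analytic sets.

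\begin{lemma}\label{lem:null}
If an analytic ideal $\I$ is not contained in any $F_\sigma$ ideal, then every ultrafilter $\SU$ contains an $\I$-null sequence.
\end{lemma}

\begin{proof}
Call a family of sets \emph{meek} if it is covered by countably many compact families, each of which is closed under subsets and disjoint from $\SU$. A countable union of meek families is meek.

Suppose $\I$ is meek, covered by such families $\K_1,\K_2,\dots$. Let $\J$ consist of all finite unions of members of $\bigcup_n\K_n$. Since taking unions is continuous, $\J$ is $F_\sigma$. Since $\SU$ is an ultrafilter, $\J$ is disjoint from $\SU$, so $\N\notin\J$. Thus $\J$ is an $F_\sigma$ ideal containing $\I$, a contradiction. So $\I$ is not meek.

Fix a continuous surjection $g:\N^\N\to\I$. Obtain $F$ from $\N^\N$ by deleting every basic open set whose image is meek. The image of the deleted part is meek, so $F\neq\emptyset$. Let
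\[
W=\{s\in\N^{<\N}:\langle s\rangle\cap F\neq\emptyset\}.
\]
For $s\in W$ the family $g(\langle s\rangle)$ is not meek, and hence neither is $g(\langle s\rangle\cap F)$. Now consider the family of all $S\subseteq\N$ such that each finite subset of $S$ is included in some member of $g(\langle s\rangle\cap F)$. This family is compact, closed under subsets, and includes $g(\langle s\rangle\cap F)$. It therefore has a member $S_s\in\SU$.

Given $s\in W$ and a finite set $a\subseteq S_s$, choose $w\in\langle s\rangle\cap F$ with $a\subseteq g(w)$. By continuity, $w$ has an initial segment $t$, longer than $s$, such that $a\subseteq g(w')$ for all $w'\in\langle t\rangle$. Note that $t\in W$, and put $e(s,a)=t$. With the empty sequence as initial state, this defines a system.

The states of any run are longer and longer initial segments of a single $w\in\N^\N$, and the outcome is a subset of $g(w)\in\I$. By Lemma \ref{lem:interleave}, every pseudo-intersection of the countable family $\{S_s:s\in W\}\subseteq\SU$ belongs to $\I$. Enumerating this family and intersecting its first $n$ members gives the $n$th term of the required sequence.
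\end{proof}

\section{A cut-and-choose game}\label{sec:game}

In this section we prove Theorem \ref{thm:tri}. Fix an analytic ideal $\I$ and a continuous surjection $g:\N^\N\to\I$. Two players, Cutter and Chooser, play rounds $k=1,2,\dots$ as follows.
\begin{enumerate}
\item Cutter plays a partition of $\N$ into finitely many parts.
\item Chooser selects one part $P_k$ and a finite, possibly empty, set $a_k\subseteq P_1\cap\dots\cap P_k$.
\item Cutter plays a number $w_k\in\N$.
\end{enumerate}
Cutter wins if $\bigcup_ka_k\subseteq g(w)$, where $w=(w_1,w_2,\dots)$. Otherwise Chooser wins. A \emph{position} is the record of finitely many complete rounds.

This is a variant of the cut-and-choose games in \cite{HMTU}, where winning strategies for the cutting player are related to convergence as in Lemma \ref{lem:cutter} below. The numbers $w_k$ come from the standard technique of unfolding (see \cite[Section 21]{Kechris}). Allowing any finite number of parts in a single move will let us apply Fact \ref{fact:ultra} to Chooser's immediate responses.

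If Chooser wins a play, then some element of some $a_k$ lies outside $g(w)$, and by continuity this is already determined after finitely many rounds. The Gale--Stewart theorem \cite{GS} (see \cite[Theorem 20.1]{Kechris}) states that in any game with this property, on an arbitrary set of moves, one of the players has a winning strategy. We consider the two players in turn.

\subsection{Strategies for Cutter}

\begin{lemma}\label{lem:cutter}
If Cutter has a winning strategy, then $\N$ is of convergence type.
\end{lemma}

\begin{proof}
Fix such a strategy. Chooser has countably many options in each round, so only countably many positions are consistent with it. Let $\CC$ be the countable family of all parts of the partitions which the strategy prescribes at these positions. By Fact \ref{fact:cohesive}, it suffices to show that every $\CC$-cohesive set $Z$ belongs to $\I$.

Each of these partitions has exactly one part $P$ with $Z\subseteq^*P$, which we call its \emph{main part}. Let $W$ be the set of positions, consistent with the strategy, in which Chooser has always selected the main part. For $p\in W$, let $S_p$ be the intersection of the parts selected in $p$ and the main part of Cutter's next partition. Then $Z\subseteq^*S_p$. For finite $a\subseteq S_p$, let $e(p,a)$ be the position after one more round, in which Cutter follows the strategy and Chooser selects the main part and the set $a$.

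With the empty position as initial state, this is a system. Every run is a play won by Cutter, so its outcome belongs to $\I$. Lemma \ref{lem:interleave} now gives $Z\in\I$.
\end{proof}

\subsection{Strategies for Chooser}

We first extract a countable tree from Chooser's strategy.

\begin{lemma}\label{lem:chooser}
Suppose that $\I$ is not contained in any $F_\sigma$ ideal and that Chooser has a winning strategy. Then there are an $\I$-null sequence $(S_{s,n})_{n\in\N}$ for each $s\in\N^{<\N}$, and a finite set $a_t$ for each nonempty $t\in\N^{<\N}$, such that
\begin{enumerate}[label=(\alph*)]
\item $a_t\subseteq S_{s,n}$ whenever $s\cat n\preceq t$, and
\item $\bigcup_{k\geq1}a_{w|k}\not\subseteq g(w)$ for every $w\in\N^\N$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a winning strategy for Chooser. For each $s\in\N^{<\N}$ we define a position $p_s$, consistent with this strategy, in which the numbers played by Cutter are exactly the entries of $s$. We start with the empty position.

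Suppose $p_s$ is given. Let $\D_s$ be the family of all $S\subseteq\N$ for which Cutter can play some partition at $p_s$ that makes the strategy select a part $P\subseteq S$. This family is closed under supersets. It contains a part of every finite partition, namely the part which the strategy selects when that partition is played. By Fact \ref{fact:ultra}, $\D_s$ includes an ultrafilter. By Lemma \ref{lem:null}, there is therefore an $\I$-null sequence $(S_{s,n})_{n\in\N}$ of members of $\D_s$.

For each $n\in\N$, extend $p_s$ by the following round. Cutter plays a partition witnessing that $S_{s,n}\in\D_s$. Chooser, following the strategy, selects a part $P\subseteq S_{s,n}$ and a finite set, which we call $a_{s\cat n}$. Cutter then plays the number $n$. Let $p_{s\cat n}$ be the resulting position.

By the rules, the finite sets selected in this round and in all later rounds lie in $P$, which gives (a). For $w\in\N^\N$, the positions $p_{w|k}$ form a play in which Cutter's numbers are the entries of $w$. Chooser wins this play, which gives (b).
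\end{proof}

\begin{lemma}\label{lem:tree}
If there are $\I$-null sequences $(S_{s,n})_{n\in\N}$ and finite sets $a_t$ satisfying (a) and (b) of Lemma \ref{lem:chooser}, then some positive set is of product type.
\end{lemma}

\begin{proof}
For $s\in\N^{<\N}$, let $b_s$ be the union of the sets $a_t$ over all nonempty $t\preceq s$. Define
\[
T=\{s\in\N^{<\N}: b_s\subseteq g(w)\text{ for some }w\in\langle s\rangle\}.
\]
Then $T$ contains the empty sequence and is closed under initial segments.

We claim that $T$ has no infinite branch. Let $w\in\N^\N$. By (b), there are $k$ and $x\in a_{w|k}$ with $x\notin g(w)$. By continuity, there is $m\geq k$ such that $x\notin g(w')$ for all $w'\in\langle w|m\rangle$. Since $x\in b_{w|m}$, we have $w|m\notin T$, as claimed.

For $s\in\N^{<\N}$, let
\[
X_s=\bigcup\{a_{t\cat n}: t\in T,\ s\preceq t,\ n\in\N\}.
\]
If $s\notin T$, then $X_s=\emptyset$. If $s\in T$, then by the definition and (a),
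\begin{equation}\label{eq:split}
X_s=\bigcup_{n\in\N}\bigl(a_{s\cat n}\cup X_{s\cat n}\bigr)\qquad\text{and}\qquad a_{s\cat n}\cup X_{s\cat n}\subseteq S_{s,n}\ \text{ for all }n.
\end{equation}

Next we claim that $X_\emptyset$ is positive. Otherwise $X_\emptyset=g(w)$ for some $w\in\N^\N$, as $g$ is surjective. Let $m\geq1$ be least such that $w|m\notin T$. For $1\leq k\leq m$ we have $w|(k-1)\in T$, and so $a_{w|k}\subseteq X_\emptyset$. Hence $b_{w|m}\subseteq X_\emptyset=g(w)$. But then $w$ itself witnesses that $w|m\in T$, a contradiction.

Starting from the empty sequence, pass from $s$ to some $s\cat n$ with $X_{s\cat n}$ positive for as long as this is possible. Every sequence visited lies in $T$, so the process stops. We obtain $s\in T$ such that $X_s$ is positive, while $A_n:=a_{s\cat n}\cup X_{s\cat n}$ belongs to $\I$ for every $n$.

By \eqref{eq:split}, $X_s=\bigcup_nA_n$. If $Z\subseteq X_s$ has finite intersection with each $A_n$, then for every $n$,
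\[
Z\subseteq^*\bigcup_{m\geq n}A_m\subseteq\bigcup_{m\geq n}S_{s,m}=S_{s,n}.
\]
Since $(S_{s,n})_{n\in\N}$ is $\I$-null, it follows that $Z\in\I$. Thus $X_s$ is of product type.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tri}]
Suppose (i) fails. If Cutter has a winning strategy, then (ii) holds by Lemma \ref{lem:cutter}. Otherwise Chooser has a winning strategy, and (iii) holds by Lemmas \ref{lem:chooser} and \ref{lem:tree}. The last statement follows from Fact \ref{fact:cohesive}.
\end{proof}

\section{Tall ideals}\label{sec:tall}

To prove Theorem \ref{thm:main}, it remains to treat tall analytic ideals which have an $F_\sigma$ extension. We use the following ultrafilter version of Silver's theorem. Given sets $U_a\subseteq\N$ indexed by the finite subsets of $\N$, say that an infinite set $\{x_1<x_2<\cdots\}$ \emph{follows} $(U_a)$ if $x_{k+1}\in U_{\{x_1,\dots,x_k\}}$ for all $k\geq0$.

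\begin{theorem}[Louveau \cite{Louveau}; see {\cite[Chapter 7]{Tod}}]\label{thm:louveau}
Let $\SU$ be a nonprincipal ultrafilter and let $\mathcal A$ be an analytic family of infinite subsets of $\N$. Then there are sets $U_a\in\SU$, for finite $a\subseteq\N$, such that either every set which follows $(U_a)$ belongs to $\mathcal A$, or none does.
\end{theorem}

\begin{proposition}\label{prop:block}
If a tall analytic ideal $\I$ is contained in an $F_\sigma$ ideal $\J$, then $\I$ has a positive set of block type.
\end{proposition}

\begin{proof}
Take an ultrafilter $\SU\subseteq\J^+$ from Fact \ref{fact:ultra}, and apply Theorem \ref{thm:louveau} to the family of infinite members of $\I$. For $m\in\N$, let
\[
V_m=\bigcap_{a\subseteq[1,m)}U_a\in\SU.
\]
Choose $y_1<y_2<\cdots$ with $y_1\in V_1$ and $y_{k+1}\in V_{y_k+1}$. Every infinite subset of $\{y_1,y_2,\dots\}$ follows $(U_a)$, and one of these subsets belongs to $\I$ because $\I$ is tall. Therefore every set which follows $(U_a)$ belongs to $\I$.

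By Fact \ref{fact:Fsigma}, the decreasing sequence $(V_m)$ has a pseudo-intersection $Z\in\J^+\subseteq\I^+$. Removing finitely many elements, we may assume that $Z\subseteq V_1=U_\emptyset$. Choose $1=m_1<m_2<\cdots$ so that
\[
Z\cap[m_{k+1},\infty)\subseteq V_{m_k}\qquad\text{for all }k,
\]
and let $Z_k=Z\cap[m_k,m_{k+1})$. The union of the sets $Z_k$ with $k$ even, or that with $k$ odd, belongs to $\I^+$. Call this union $X$, and take the corresponding sets $Z_k$ as blocks.

Suppose $\{x_1<x_2<\cdots\}\subseteq X$ is infinite and has at most one element in each block. We have $x_1\in U_\emptyset$. If $x_i\in Z_k$, then $\{x_1,\dots,x_i\}\subseteq[1,m_{k+1})$ and $x_{i+1}\geq m_{k+2}$, so $x_{i+1}\in V_{m_{k+1}}\subseteq U_{\{x_1,\dots,x_i\}}$. Thus the set follows $(U_a)$ and belongs to $\I$. Hence $X$ is of block type.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\I$ be a tall analytic ideal. By Theorem \ref{thm:tri} and Proposition \ref{prop:block}, some positive set $X$ is of convergence type or of block type. Give $K_X$ the corresponding Sierpi\'nski coloring or block coloring. By Examples \ref{ex:block} and \ref{ex:conv}, every positive subset of $X$ spans edges of both colors, so $\I$ is not Ramsey.
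\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:rado}]
Take $X\in\I^+$ and a $2$-coloring of $K_X$ in which all monochromatic cliques belong to $\I$. Like every countable graph, the red graph embeds into the Rado graph as an induced subgraph. Under this embedding, preimages of cliques and independent sets are monochromatic cliques, so preimages of members of $\mathcal R$ belong to $\I|X$.
\end{proof}

\section{Graphs and hypergraphs}\label{sec:graphs}

\subsection{Graphs with large independent sets}

The following embedding result uses the vertex-coloring induced by an ultrafilter, as in \cite{CDM}.

\begin{proposition}\label{prop:embed}
If $\J$ is an $F_\sigma$ ideal and $\alpha(G)=\infty$, then $G$ is hereditarily $\J^+$-Ramsey.
\end{proposition}

\begin{proof}
Let $X\in\J^+$ and fix a finite coloring of $K_X$. Take an ultrafilter $\SU$ with $X\in\SU\subseteq\J^+$, and families $\mathcal F_n$ as in Fact \ref{fact:Fsigma}. Each $v\in X$ has exactly one color $i$ with $N_i(v)\in\SU$. So for some color $i$, the set $V=\{v\in X:N_i(v)\in\SU\}$ belongs to $\SU$. For finite $R\subseteq V$, let
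\[
C(R)=V\cap\bigcap_{v\in R}N_i(v).
\]
This set belongs to $\SU$ and is disjoint from $R$.

Enumerate $V(G)$. We embed $G$ into $V$ in color $i$, finitely many vertices at a time. At step $n$, let $R$ be the current image. Since $C(R)\in\J^+$, it includes some $F_n\in\mathcal F_n$. Since $\alpha(G)=\infty$, there is an independent set of $|F_n|$ vertices of $G$ which have not been embedded, and we map it bijectively to $F_n$. We finish the step by mapping the first remaining vertex of $G$ into $C(R\cup F_n)$.

Every vertex is eventually embedded, and every edge receives color $i$. The image includes a member of each $\mathcal F_n$, so it belongs to $\J^+$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:graphs}]
If $\alpha(G)=\infty$, apply Proposition \ref{prop:embed} to the tall $F_\sigma$ ideal $\{A:\sum_{n\in A}1/n<\infty\}$.

Now let $\alpha(G)<\infty$ and let $\I$ be analytic. If $\I$ is nowhere tall, then every positive set has an infinite subset $Y$ all of whose infinite subsets are positive, and Ramsey's theorem gives a monochromatic copy of $G$ inside $Y$.

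Otherwise $\I|Y$ is tall for some $Y\in\I^+$; this includes the case that $\I$ is tall. By Theorem \ref{thm:main} and Examples \ref{ex:block} and \ref{ex:conv}, there are a positive $X\subseteq Y$ and a $2$-coloring of $K_X$ in which every positive subset of $X$ contains cliques of order $\alpha(G)+1$ in both colors. Within a monochromatic copy of $G$, a clique of the other color is an independent set. So no such copy has a positive vertex set.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bip}]
(i)$\implies$(ii) Given $X\in\I^+$, choose an $F_\sigma$ ideal $\J\supseteq\I$ with $X\notin\J$ and apply Proposition \ref{prop:embed}.

(ii)$\implies$(iii) We have $\alpha(K_{\N,\N})=\infty$.

(iii)$\implies$(iv) This follows from Example \ref{ex:conv}(ii).

(iv)$\implies$(i) Let $X\in\I^+$. By Theorem \ref{thm:tri}, $\I|X$ is contained in an $F_\sigma$ ideal $\J$ on $X$. Then $\{A\subseteq\N:A\cap X\in\J\}$ is an $F_\sigma$ ideal which includes $\I$ and does not contain $X$. The intersection of these ideals over all $X\in\I^+$ is $\I$.
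\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:Zf}]
Suppose $\alpha(G)=\infty$ and $f(n)/n\to0$. As in \cite{CDM}, consider the sets $A$ with $\sup_n|A\cap[n]|/f(n)<\infty$. They form an $F_\sigma$ ideal which includes $\CZ_f$, so Proposition \ref{prop:embed} applies.

Suppose $\alpha(G)<\infty$, and take the block coloring with blocks $[2^{j-1},2^j)$ for $j\in\N$. Every infinite set contains an infinite blue clique, so there is no red copy of $G$. A blue copy has at most $\alpha(G)$ vertices in each block, and hence $O(\log n)$ vertices in $[n]$. So $G$ is not $\CZ_f^+$-Ramsey for $f(n)=\lceil\sqrt n\rceil$.
\end{proof}

\subsection{Colorings of \texorpdfstring{$k$}{k}-sets}

\begin{proof}[Proof of Theorem \ref{thm:degrees}]
If $\I$ has a positive set of block type, then coloring its $k$-subsets by their shapes gives $t_k(\I)\geq2^{k-1}$, by Example \ref{ex:block}. If $\I$ has a positive set of convergence type, then coloring by patterns gives $t_k(\I)\geq k!\geq2^{k-1}$, by Example \ref{ex:conv}. The two lower bounds therefore follow from Theorems \ref{thm:main} and \ref{thm:bip}.

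That $2^{k-1}$ is attained is essentially the theorem of Erd\H{o}s and Galvin \cite{EG1}, and we include the short argument. Split $\N$ into consecutive intervals $J_1<J_2<\cdots$ with $|J_n|=n$, and let $\ED$ be the tall $F_\sigma$ ideal of sets $A$ with $\sup_n|A\cap J_n|<\infty$. Call a sequence $B_1<B_2<\cdots$ \emph{admissible} if its terms lie in distinct intervals $J_n$ and $|B_j|\to\infty$. A set is positive if and only if it includes the union of an admissible sequence. A \emph{refinement} is an admissible sequence obtained by passing to a subsequence and shrinking its terms.

We claim that for every admissible sequence, every shape $(k_1,\dots,k_m)$, and every finite coloring of the sets of this shape, there is a refinement in which all sets of this shape have the same color. Applying the claim to each of the $2^{k-1}$ shapes in turn gives $t_k(\ED)\leq2^{k-1}$.

We use induction on $m$, the case $m=0$ being trivial. By the finite Ramsey theorem, we can choose a refinement $B_1'<B_2'<\cdots$ one term at a time, with $|B_j'|=k_m+j$, so that the following holds. For each $E\subseteq B_1'\cup\dots\cup B_{j-1}'$ of shape $(k_1,\dots,k_{m-1})$, all sets $E\cup F$ with $F\subseteq B_j'$ and $|F|=k_m$ have the same color $c_j(E)$. By repeated use of the pigeonhole principle, pass to a subsequence in which, for each such $E$, the color $c_j(E)$ takes the same value $c(E)$ for all terms $B_j'$ after $E$. Now apply the induction hypothesis to the coloring $c$.
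\end{proof}

\section{Conclusion and open problems}\label{sec:end}

\subsection{Intermediate graphs}

For an infinite graph $G$, consider the class of analytic ideals $\I$ for which $G$ is hereditarily $\I^+$-Ramsey. This class is now known in three cases. It consists of all analytic ideals if $G$ is finitely ruled \cite{CDM}. It consists of those which are intersections of $F_\sigma$ ideals if $\alpha(G)=\infty$ and $G$ has a spanning copy of $K_{\N,\N}$, by Theorem \ref{thm:bip}. It consists of the nowhere tall ones if $\alpha(G)<\infty$, by Theorem \ref{thm:graphs}. These cases cover every complete multipartite graph, but not every graph.

\begin{problem}
Which graphs are hereditarily $\I^+$-Ramsey for some analytic ideal $\I$ which is not an intersection of $F_\sigma$ ideals?
\end{problem}

\subsection{Hypergraphs}

Theorem \ref{thm:degrees} concerns complete hypergraphs. For $k\geq3$ there are more shapes and patterns in which a monochromatic copy could lie, and we do not know what should replace the condition $\alpha(G)=\infty$ in Theorem \ref{thm:graphs}.

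\begin{problem}
Let $k\geq3$. For which infinite $k$-uniform hypergraphs $H$ is there a tall analytic ideal such that every finite coloring of the $k$-subsets of a positive set contains a monochromatic copy of $H$ with positive vertex set?
\end{problem}

\end{document}
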